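# Bi-Graded Matrices on a $d$-Dimensional Lattice and a Logarithmic Anomaly of Connes' Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a one-dimensional lattice, Connes' distance for the symmetric-difference Dirac operator is attained by tridiagonal matrices with Markovian squares, and it differs from the Euclidean distance by a bounded amount. We treat the same operator on $\mathbb Z^d$ and prove that
$$\operatorname{dist}(0,x)=|x|+c(x/|x|)\log|x|+O(1)$$
uniformly in $x$. The coefficient $c$ is explicit, and it is positive off the axes. The extremal matrices are again finite and bi-graded. Matrices with Markovian squares reach exactly the Pythagorean combination of the one-dimensional distances, so they miss the logarithm. What survives of the Markov property in all dimensions is a stationary state carrying a conserved current. We show that its transverse profile, in logarithmic average, is that of a Brownian bridge.

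## 1. Bi-graded matrices and distances in $d$ dimensions

A spectral triple $(\mathcal A,H,D)$ assigns to two points the distance [1]
$$\operatorname{dist}(y,z)=\sup\{|f(y)-f(z)|:\ f\in\mathcal A,\ \|[D,f]\|\le1\}.\tag{1}$$
We take $\mathcal A$ to be the bounded functions on $\mathbb Z^d$, and $H=\ell^2(\mathbb Z^d)\otimes\mathbb C^N$. With $T_\mu\psi(z)=\psi(z+e_\mu)$, the naive lattice Dirac operator is
$$D=\sum_{\mu=1}^d\gamma_\mu S_\mu,\qquad S_\mu=\frac{T_\mu-T_\mu^*}{2i}.$$
The $\gamma_\mu$ are any Hermitian matrices with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=2\delta_{\mu\nu}$. As usual, real functions suffice in (1). Writing $\Delta_\mu f(z)=f(z+e_\mu)-f(z)$, we have
$$M_f:=i[D,f]=\sum_\mu\gamma_\mu J_\mu,\qquad J_\mu=\tfrac12(A_\mu+A_\mu^*),\qquad A_\mu=(\Delta_\mu f)\,T_\mu.\tag{2}$$
By translation invariance it is enough to study $\operatorname{dist}(0,x)$. A reflection only changes the sign of one $\gamma_\mu$, so we assume throughout that $x\neq0$ and all $x_\mu\ge0$.

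The problem was posed by Bimonte, Lizzi and Sparano [2], who showed that distances along an axis reduce to the case $d=1$. Atzmon [3] solved that case. Two sites $n$ steps apart are at distance
$$\ell_n=n+1\quad(n\text{ odd}),\qquad \ell_n=\sqrt{n(n+2)}\quad(n\text{ even}).$$
The supremum is attained when $M_f$ is a symmetric tridiagonal matrix $M_k$ of size $k=n+1$ with zero diagonal. For even $k$ its off-diagonal entries are $1,0,1,\dots,0,1$. For $k=2m+1$ they are
$$\frac{1}{\sqrt{m(m+1)}}\,(m,\ 1,\ m-1,\ 2,\ \dots,\ 1,\ m).$$
In [4] Atzmon observed that $M_k^2$ is Markovian, that is, it has non-negative entries and unit row sums. He also found that the eigenvalues $\pm1$ always occur, and that for odd $k$ their eigenvectors are constant on the even sites and on the odd sites. He called these matrices bi-graded Markovian.

Later work has dealt with weighted paths [5], weighted 4-cycles [6, 7], bounds for general graphs [8], and different Dirac operators designed to give the Euclidean distance [9, 10]. For the operator above and points off the axes, the best estimates we know are the inequalities for product triples of D'Andrea and Martinetti [11]. Put
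$$\ell(x)=\Big(\sum_\mu\ell_{x_\mu}^2\Big)^{1/2},\qquad\text{so that}\qquad |x|\le\ell(x)\le|x|+\sqrt d.$$
For $d=2$ their inequalities read $\ell(x)\le\operatorname{dist}(0,x)\le\sqrt2\,\ell(x)$.

Our main result determines the distance up to a bounded error. Let $\theta=x/|x|$, and define
$$\Theta=\operatorname{diag}(\theta_1,\dots,\theta_d),\qquad P=1-\theta\theta^{T},\qquad G=(P\Theta^2P)^{1/2},\qquad c(\theta)=\tfrac12\operatorname{Tr}G.$$

**Theorem 1.** *For all $x\ne0$,*
$$\operatorname{dist}(0,x)=|x|+c(\theta)\log|x|+O(1),$$
*where the bound on the error depends only on $d$.*

The lower bound is proved in Appendix B and the upper bound in Appendix C. In the first few dimensions the coefficient is
$$d=1:\ \ c=0,\qquad d=2:\ \ c=\frac{\theta_1\theta_2}{\sqrt2},\qquad d=3:\ \ c=\frac12\Big(1-\sum_\mu\theta_\mu^4+2\sqrt3\,\theta_1\theta_2\theta_3\Big)^{1/2}.$$
In general $\operatorname{Tr}G^2=1-\sum_\mu\theta_\mu^4$, so $c$ vanishes only on the axes. By the Cauchy–Schwarz inequality its largest value is $(d-1)/(2\sqrt d)$, taken on the main diagonal.

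We turn to the matrices that realize the distance. Let $\Lambda=\prod_\mu\{0,\dots,x_\mu\}$. Let $M_f^\Lambda$ be the compression of $M_f$ to this box; it depends only on $f|_\Lambda$.

**Proposition 2.**

*(i) $\operatorname{dist}(0,x)$ is the maximum of $f(x)-f(0)$ over real $f$ on $\Lambda$ with $\|M_f^\Lambda\|\le1$. We call the maximizers, and their matrices, extremal.*

*(ii) There is a matrix $\varrho\ge0$ on $\ell^2(\Lambda)\otimes\mathbb C^N$ such that*
$$\operatorname{Tr}\varrho=\operatorname{dist}(0,x),\qquad \operatorname{Tr}(\varrho M_g)=g(x)-g(0)\quad\text{for all real }g.\tag{3}$$
*We call any such $\varrho$ a stationary state.*

*(iii) Every extremal matrix anticommutes with $\Gamma=(-1)^{z_1+\dots+z_d}$, has the eigenvalues $\pm1$, and satisfies $M_f^\Lambda\varrho=\varrho$ for every stationary state.*

The proof is in Appendix A. Part (ii) is an instance of the known dual formulation of (1) [13, 14]; a related optimality condition for paths appears in [5].

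Write $\varrho$ as a sum of terms $\psi\psi^*$. The second condition in (3) then says that the current
$$j_\mu(z)=\sum_\psi\operatorname{Re}\langle\psi(z),\gamma_\mu\psi(z+e_\mu)\rangle$$
is a unit flow from $0$ to $x$. This conservation law is the origin of the Markov property. Take $d=N=1$ and $k$ odd. By the Perron–Frobenius theorem $\varrho=\psi\psi^*$ with $\psi>0$, and the law reads $\psi(z)\psi(z+1)=1$. Hence $\psi$ is constant on each parity class. Since $M_k^2$ preserves these classes, $M_k^2\psi=\psi$ says that its rows sum to one.

The next theorem says exactly how far the Markov property reaches in higher dimension.

**Theorem 3.** *Among the real $f$ for which $(M_f^\Lambda)^2$ is Markovian, the maximum of $f(x)-f(0)$ is $\ell(x)$. It is attained by*
$$M_f^\Lambda=\sum_\mu\frac{\ell_{x_\mu}}{\ell(x)}\,\gamma_\mu\,M_{x_\mu+1},\tag{4}$$
*where $M_{x_\mu+1}$ acts on the $\mu$-th coordinate.*

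This is also proved in Appendix A, where we show in addition that (4) already fails to be extremal at $x=(2,4)$. Together, Theorems 1 and 3 show that an extremal matrix can have a Markovian square only if $c(\theta)\log|x|$ is below a constant depending on $d$. In any fixed direction off the axes, this happens for only finitely many $x$.

It remains to say what replaces the flat stationary vector of the one-dimensional problem. Let $\rho(z)=\operatorname{tr}\varrho(z,z)$ be the density of a stationary state, and put
$$s(z)=\frac1{1+|z|}+\frac1{1+|z-x|}.$$

**Theorem 4.** *For $|x|\ge2$, every stationary state, and $k\in\mathbb R^d$ with $|k|\le k_0$,*
$$\frac1{2\log|x|}\sum_z\rho(z)\,s(z)\,e^{\,i\sqrt{s(z)}\;k\cdot Pz}=e^{-\frac12k\cdot Gk}+O\big((\log|x|)^{-1/2}\big),$$
*with a constant depending only on $d$ and $k_0$.*

The proof is in Appendix D. Near the segment $[0,x]$, at distance $t$ from the origin and away from the endpoints, $1/s\approx t(|x|-t)/|x|$. So, averaged logarithmically over the distance from the endpoints, the transverse displacement $Pz$ is Gaussian with covariance $G\,t(|x|-t)/|x|$. This is the covariance of a Brownian bridge.

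## 2. Some consequences for lattice fermions

Restore the lattice constant $a$. Two lattice points separated by the vector $X$ are then at distance
$$|X|+c(X/|X|)\;a\log\frac{|X|}{a}+O(a).$$
The continuum limit is therefore Euclidean in every direction. The error is of order $a$ on the axes, as found in [2, 3], and of exact order $a\log(1/a)$ in every other direction. Rotation invariance returns much more slowly in the metric than in the low-momentum dispersion relation, where the corrections are of order $a^2$.

The failure of additivity along straight lines, noticed in [2], is bounded on the axes. Off the axes it is unbounded:
$$\operatorname{dist}(0,x)+\operatorname{dist}(x,2x)-\operatorname{dist}(0,2x)=c(\theta)\log|x|+O(1).$$

The unitary $\gamma_1^{z_1}\cdots\gamma_d^{z_d}$ commutes with $\mathcal A$ and turns $D$ into $N$ copies of the staggered operator [16]. Theorem 1 therefore holds for staggered fermions too. For $d=2$, the staggered operator on $\Lambda$ defines the product of the spectral triples of two paths. Thus the Pythagoras equality for pure states, discussed in [11, 12], fails in this product by the amount $c(\theta)\log|x|+O(1)$.

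The following picture is heuristic and is not used in the proofs. By (3), the distance is the least total mass needed to carry a unit current from $0$ to $x$. The velocity in direction $\theta$ has symbol $\sum_\mu\theta_\mu\gamma_\mu\cos k_\mu$, so a narrow beam moves at a speed below one. A beam that widens also loses forward speed. Along an eigendirection of $G$ with eigenvalue $g$, a beam of width $w(t)$ costs an extra
$$\tfrac12\dot w^2+\frac{g^2}{8w^2}$$
per unit length. The best choice is $w^2=gt$, which costs $g/(4t)$, and the two ends together give $\frac g2\log|x|$. This combination of kinetic energy and Fisher information is familiar from the Schrödinger bridge problem [15].

**Final remarks.** We have not determined the bounded term in Theorem 1, nor shown that it converges along a given direction. Theorem 4 concerns a logarithmic average, and does not describe a single cross-section. We conjecture that the Brownian bridge profile also holds at each fixed value of $t/|x|\in(0,1)$, after averaging over a window of $t$ that is long compared with the lattice constant. The $q$-graded matrices suggested in [4] are not considered here.

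## Appendix A. The finite matrices

**Proof of Proposition 2.** (i) Compression does not increase the norm, so the distance is at most the stated maximum.

Conversely, extend a function on $\Lambda$ to $\mathbb Z^d$ by composing it with the nearest-point projection onto $\Lambda$, as was done in [2] for $d=1$. The extension has zero increment on every edge that the projection collapses. Removing these edges splits $\mathbb Z^d$ into $\Lambda$ and translates of faces of $\Lambda$. Hence $M_f$ is a direct sum of $M_f^\Lambda$ and compressions of $M_f^\Lambda$, and it has the same norm.

(ii) If $M_g^\Lambda=0$ then $g$ is constant on $\Lambda$. So $M_g^\Lambda\mapsto g(x)-g(0)$ is a well-defined functional on a real space of Hermitian matrices. By (i) its norm is $\operatorname{dist}(0,x)$. By the Hahn–Banach theorem it is represented by a Hermitian matrix $Y$ whose trace norm is $\operatorname{dist}(0,x)$. Let $Y=Y_+-Y_-$ be the decomposition into positive and negative parts. Since $\Gamma M_g\Gamma=-M_g$, the matrix $\varrho=Y_++\Gamma Y_-\Gamma$ satisfies (3).

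(iii) For extremal $f$ we have $1-M_f^\Lambda\ge0$ and $\operatorname{Tr}\varrho(1-M_f^\Lambda)=0$. Hence $M_f^\Lambda\varrho=\varrho$. So $1$ is an eigenvalue, and applying $\Gamma$ gives the eigenvalue $-1$. ∎

We shall repeatedly use the Lichnerowicz-type identity
$$M_f^2=\sum_\mu J_\mu^2+\sum_{\mu<\nu}\gamma_\mu\gamma_\nu[J_\mu,J_\nu].\tag{A1}$$
It also holds on $\Lambda$, with each $J_\mu$ compressed.

**Proof of Theorem 3.** The matrix (4) comes from a sum of functions of one coordinate each, as in the lower bound of [11]. For this sum, $f(x)-f(0)=\sum_\mu\ell_{x_\mu}^2/\ell(x)=\ell(x)$. The $J_\mu$ commute, so the square of (4) is a convex combination of the Markovian matrices $M_{x_\mu+1}^2$.

Conversely, suppose that $(M_f^\Lambda)^2$ is Markovian. By (A1), its blocks between opposite corners of a plaquette are real multiples of $\gamma_\mu\gamma_\nu$. These blocks are anti-Hermitian and have non-negative entries, so they vanish.

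On a plaquette, let the increments in direction $\mu$ be $\alpha$ and $\alpha+h$. Those in direction $\nu$ are then $\beta$ and $\beta+h$, with the same $h$. The vanishing of $[J_\mu,J_\nu]$ across the two diagonals reads
$$h(\alpha-\beta)=0,\qquad h(\alpha+\beta+h)=0.$$
So either $h=0$, or $\alpha=\beta=-h/2$. In both cases the increments on opposite edges have equal absolute values. It follows that $|\Delta_\mu f(z)|$ depends only on $z_\mu$.

Let $\tilde J_\mu$ be the tridiagonal matrix in the $\mu$-th coordinate with entries $\frac12|\Delta_\mu f|$. The entries of $\sum_\mu J_\mu^2$ are non-negative, so this matrix equals $\sum_\mu\tilde J_\mu^2$. It is symmetric and Markovian, so its norm is one. The summands act on different tensor factors, which gives $\sum_\mu\|\tilde J_\mu\|^2=1$.

By the one-dimensional result, the sum of $|\Delta_\mu f|$ along a side of $\Lambda$ in direction $\mu$ is at most $\ell_{x_\mu}\|\tilde J_\mu\|$. Therefore
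$$f(x)-f(0)\le\sum_\mu\ell_{x_\mu}\|\tilde J_\mu\|\le\ell(x).\qquad∎$$

**The case $x=(2,4)$.** Suppose that (4) were extremal. Its square is a convex combination, with positive weights, of $M_3^2$ and $M_5^2$. So every spinor in the range of a stationary state would depend only on $z$ modulo $2$. The current would then satisfy $j_\mu(z+e_\mu)=j_\mu(z)$ and be $2$-periodic.

Put $\alpha=j_1(0,0)$ and $\beta=j_2(0,0)$. Conservation at the sites $(0,0)$, $(0,2)$ and $(2,0)$ gives $\alpha+\beta=1$, $\alpha=0$ and $\beta=\alpha$. These are incompatible, so $\operatorname{dist}(0,(2,4))>\ell(2,4)=\sqrt{32}$.

## Appendix B. The lower bound

We construct a function $F$ and show, by completing squares, that $M_F^2\le1$. Write $L=|x|$ and $c=c(\theta)$. Let $\kappa\ge2$ be a constant to be fixed at the end, and put $R=\kappa^2$. Until $\kappa$ is fixed, all implied constants depend only on $d$, and in particular not on $\kappa$.

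### B.1. The function

For $z\in\mathbb R^d$ put
$$r_0=\sqrt{|z|^2+R^2},\qquad r_1=\sqrt{|z-x|^2+R^2},\qquad \sigma=\frac1{r_0}+\frac1{r_1}\le\frac12.$$
Introduce the unit vectors $n_0=(z,R)/r_0$ and $n_1=(z-x,R)/r_1$ in $\mathbb R^{d+1}$, and put $\omega=\frac12|n_0+n_1|$. Then
$$\omega\ge\tfrac12R\sigma\ge\sigma,\qquad \omega\ge\tfrac12\sigma|Pz|,\qquad |n_0-\theta|\le2\omega,\qquad |n_1+\theta|\le2\omega.\tag{B1}$$
The first two inequalities follow by taking components of $n_0+n_1$. For the other two, let $\alpha$ and $\beta$ be the angles at $0$ and $x$ of the triangle with third vertex $(z,R)$. Then $\omega=\sin\frac{\alpha+\beta}2$, while $|n_0-\theta|=2\sin\frac\alpha2$ and $|n_1+\theta|=2\sin\frac\beta2$.

Also $\nabla^j\sigma=O(\sigma^{j+1})$ and $\nabla\omega=O(\sigma)$. So $\sigma$ and $\omega$ change by bounded factors under bounded shifts of $z$.

Define
$$F=U(r_0)-U(r_1),\qquad U(r)=\frac r2+\frac c2\log r+\frac{\kappa}{\sqrt r}.$$
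This function is bounded. We have $2U'(r)=1+u(r)$ with $u(r)=c/r-\kappa r^{-3/2}$. Since $r_i\ge\kappa^2$, we have $u^{(j)}(r_i)=O(r_i^{-1-j})$. Hence
$$\nabla^jF=O(\sigma^{j-1})\quad(j=1,2,3),\qquad p:=\nabla F=\theta+O(\omega).$$

The vector $p$ is the projection to $\mathbb R^d$ of $\frac12[(1+u(r_0))n_0-(1+u(r_1))n_1]$. Since $1-n_0\cdot n_1=2(1-\omega^2)$, this gives
$$|p|^2\le(1-\omega^2)\big(1+u(r_0)+u(r_1)\big)+O(\sigma^2).$$
Using $r_0^{-3/2}+r_1^{-3/2}\ge\frac12\sigma^{3/2}$, we obtain
$$1-|p|^2\ge\omega^2-c\sigma+\tfrac12\kappa\sigma^{3/2}+O(\sigma\omega).\tag{B2}$$

The negative term $-c\sigma$ will be compensated by means of a vector field $b$. Take a polar decomposition $\Theta P=BG$ with $B$ orthogonal, and set
$$b=\tfrac12\sigma(1-\sigma^{1/2})\,BPz.$$
By (B1),
$$|b|^2\le(1-\sigma^{1/2})\omega^2,\qquad \nabla b=\tfrac12\sigma BP+O(\sigma^{3/2}+\sigma\omega),\qquad \nabla^2b=O(\sigma^2).$$
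Now $\operatorname{Tr}(\Theta BP)=\operatorname{Tr}(GB^TB)=2c$. Therefore
$$\sum_\mu p_\mu\partial_\mu b_\mu-|b|^2\ge c\sigma-(1-\sigma^{1/2})\omega^2+O(\sigma^{3/2}+\sigma\omega).\tag{B3}$$

### B.2. The square of $M_F$

Let $w$ be a product of powers of $\sigma$ and $\omega$, or a sum of such products. For an operator, $O(w)$ means a sum of boundedly many shifts of bounded length, with matrix coefficients of norm $O(w(z))$. This notation respects products and adjoints. If $E=O(w)$, the Cauchy–Schwarz inequality gives
$$|\langle\psi,E\psi\rangle|\le\text{const}\sum_zw(z)|\psi(z)|^2.$$
We write $\operatorname{Re}E=\frac12(E+E^*)$.

Put $C_\mu=\frac12(T_\mu+T_\mu^*)$ and $K_\mu=(A_\mu-A_\mu^*)/2i$, where $A_\mu$ is built from $F$ as in (2). Taylor's formula gives
$$J_\mu=p_\mu C_\mu+\tfrac i2(\partial_\mu p_\mu)S_\mu+O(\sigma^2),\qquad K_\mu=p_\mu S_\mu+O(\sigma),$$
and
$$J_\mu^2+K_\mu^2=\tfrac12(A_\mu A_\mu^*+A_\mu^*A_\mu)=p_\mu^2+O(\sigma^2).$$
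It also gives $[C_\mu,p_\nu]=i(\partial_\mu p_\nu)S_\mu+O(\sigma^2)$. In $[J_\mu,J_\nu]$, the second term of $J_\mu$ contributes only $O(\sigma^2)$, because a commutator differentiates one more coefficient. Hence
$$[J_\mu,J_\nu]=i(\partial_\mu\partial_\nu F)(C_\nu K_\mu-C_\mu K_\nu)+O(\sigma^2).$$
Define
$$Z_\mu=i\sum_{\nu\ne\mu}(\partial_\mu\partial_\nu F)\gamma_\mu\gamma_\nu C_\nu=O(\sigma).$$
Taking the self-adjoint part of (A1), we find
$$1-M_F^2=1-|p|^2+\sum_\mu\big[K_\mu^2-\operatorname{Re}(Z_\mu K_\mu)\big]+O(\sigma^2).\tag{B4}$$

For any real function $h$, direct multiplication gives the exact identities
$$\begin{aligned}C_\mu hC_\mu+S_\mu hS_\mu&=\tfrac12[h(z+e_\mu)+h(z-e_\mu)],\\ -i(C_\mu hS_\mu-S_\mu hC_\mu)&=\tfrac12[h(z+e_\mu)-h(z-e_\mu)].\end{aligned}\tag{B5}$$
Put $Y_\mu=ib_\mu C_\mu+\frac12Z_\mu^*$ and $X_\mu=K_\mu-Y_\mu$. Expanding $X_\mu^*X_\mu$ gives
$$K_\mu^2-\operatorname{Re}(Z_\mu K_\mu)=X_\mu^*X_\mu+2\operatorname{Re}(-iC_\mu b_\mu K_\mu)-Y_\mu^*Y_\mu.$$
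Apply the second identity in (B5) with $h=p_\mu b_\mu$, and the first with $h=b_\mu^2$. Since $b=O(\omega)$ and $\sigma\le\omega$, we get
$$2\operatorname{Re}(-iC_\mu b_\mu K_\mu)=p_\mu\partial_\mu b_\mu+O(\sigma\omega),\qquad Y_\mu^*Y_\mu=b_\mu^2-S_\mu b_\mu^2S_\mu+O(\sigma\omega).$$

Insert these into (B4), and use (B2) and (B3). The terms $\pm c\sigma$ cancel, leaving
$$1-M_F^2\ge\sum_\mu\big(X_\mu^*X_\mu+S_\mu b_\mu^2S_\mu\big)+\sigma^{1/2}\omega^2+\tfrac12\kappa\sigma^{3/2}-\kappa_0(\sigma\omega+\sigma^{3/2}),$$
where $\kappa_0$ depends only on $d$. We have $\kappa_0\sigma\omega\le\frac12\sigma^{1/2}\omega^2+\frac12\kappa_0^2\sigma^{3/2}$. Fixing $\kappa=\kappa_0^2+2\kappa_0+2$ therefore yields
$$1-M_F^2\ \ge\ \sum_\mu\big(X_\mu^*X_\mu+S_\mu b_\mu^2S_\mu\big)+\tfrac12\sigma^{1/2}\omega^2+\sigma^{3/2}\ \ge\ 0.\tag{B6}$$

Thus $F$ is admissible in (1). As $R$ now depends only on $d$,
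$$\operatorname{dist}(0,x)\ge F(x)-F(0)=2\big[U(\sqrt{L^2+R^2})-U(R)\big]=L+c\log L+O(1).\qquad∎$$

## Appendix C. The upper bound

Let $f$ be real with $\|M_f\|\le1$. Looking at a single block of $M_f$ shows that $|\Delta_\mu f|\le2$. We may therefore assume $L=|x|\ge10$.

### C.1. An inequality for test functions

Taking the normalized spinor trace of (A1) gives $\sum_\mu J_\mu^2\le1$. So for real scalar sequences $\phi$ and $\psi_\mu$,
$$\sum_\mu\langle\psi_\mu,J_\mu\phi\rangle\le\tfrac12\Big(\|\phi\|^2+\sum_\mu\|\psi_\mu\|^2\Big).$$

Extend $f$ to $\mathbb R^d$ by multilinear interpolation, so that $|\partial_\mu f|\le2$. For each $y$, the function $z\mapsto f(z+y)$ on $\mathbb Z^d$ is a convex combination of translates of $f$. It is therefore admissible too. Integrate the last inequality over $y\in[0,1)^d$, and write each increment of $f$ as the integral of a derivative. For real $\phi,\psi_\mu\in L^2(\mathbb R^d)$ this gives
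$$\sum_\mu\int\partial_\mu f\;W_\mu(\phi,\psi_\mu)\le\frac12\int\Big(\phi^2+\sum_\mu\psi_\mu^2\Big),\tag{C1}$$
where
$$W_\mu(\phi,\psi)(y)=\frac12\int_0^1\big[\psi(y-\lambda e_\mu)\,\phi(y+(1-\lambda)e_\mu)+(\phi\leftrightarrow\psi)\big]\,d\lambda.$$

Let a prime denote $\partial_\mu$. Taylor's formula gives
$$W_\mu(\phi,\psi)=\phi\psi+\tfrac16(\phi''\psi-\phi'\psi'+\phi\psi'')+\text{remainder}.\tag{C2}$$
The remainder is an integral, with bounded weights, of products $\partial_\mu^j\phi\;\partial_\mu^{3-j}\psi$. Each factor is evaluated at a point $y+\lambda e_\mu$ with $|\lambda|\le1$.

### C.2. A Gaussian beam

Write $y=t\theta+\eta$ with $\eta\perp\theta$ and $0\le t\le L$. A dot denotes $\partial_t$. On $\theta^\perp$ put
$$\tau=\frac{t(L-t)}L,\qquad \Omega=1+\tau G,\qquad \xi=\Omega^{-1/2}\eta.$$
Let $\phi>0$ be such that $\phi(t,\cdot)^2$ is the centred Gaussian probability density on $\theta^\perp$ with covariance $\Omega$. The vector field
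$$v=\theta+w,\qquad w=\tfrac12\dot\tau\,G\Omega^{-1}\eta,$$
satisfies $\operatorname{div}(\phi^2v)=0$.

To obtain bounds uniform in $\theta$, we measure derivatives in direction $\mu$ by
$$\varepsilon_\mu(t)=(1+\theta_\mu\tau)^{-1/2}.$$
This changes by a bounded factor under bounded shifts of $t$. Since $\tau\ge\frac12\min(t,L-t)$,
$$\int_0^L\theta_\mu\varepsilon_\mu^3\,dt\le8.\tag{C3}$$

We claim that
$$|\Omega^{-1/2}Pe_\mu|=O(\varepsilon_\mu),\qquad |G\Omega^{-1/2}Pe_\mu|=O(\theta_\mu\varepsilon_\mu).\tag{C4}$$
For the first bound, note that $|\Theta y|^2\le2|Gy|^2+2(\theta\cdot y)^2$. This means $\Theta^2\le2(G+\theta\theta^T)^2$. The square root is operator monotone, so $\Theta\le\sqrt2\,(G+\theta\theta^T)$. Consequently
$$P\Omega^{-1}P\le\big(1+\tau(G+\theta\theta^T)\big)^{-1}\le\sqrt2\,(1+\tau\Theta)^{-1}.$$
For the second bound, $|Ge_\mu|=|\Theta Pe_\mu|\le2\theta_\mu$, and $G^2\Omega^{-1}$ is bounded by both $G^2$ and $G/\tau$. So the square of the left side is at most $\min(4\theta_\mu^2,\,2\theta_\mu/\tau)\le6\theta_\mu^2\varepsilon_\mu^2$. This proves (C4).

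Next, $0\le G\le1$, $|\dot\tau|\le1$, and $|\ddot\tau|=2/L=O((1+\tau)^{-1})$. Diagonalizing $G$ shows that the $j$-th $t$-derivatives of $\Omega^{-1}$ and of $\dot\tau\Omega^{-1}$ equal $\Omega^{-1}$ times a function of $G$ of norm $O((1+\tau)^{-j})$. For $j\ge1$, the $j$-th derivative of $\log\det\Omega$ is $O((1+\tau)^{-j})$. Moreover $(1+\tau)^{-1}\le\varepsilon_\mu^2$.

Since $\partial_\mu=\theta_\mu\partial_t+Pe_\mu\cdot\nabla_\eta$, these facts and (C4) give the following:

- For $j\ge1$, $\partial_\mu^j\log\phi$ is a polynomial in $\xi$ of degree at most two, with coefficients $O(\varepsilon_\mu^j)$.
- For $j\ge0$, $\partial_\mu^jw_\mu$ is a polynomial in $\xi$ of degree at most one, with coefficients $O(\theta_\mu\varepsilon_\mu^{j+1})$.

Define
$$\psi_\mu=\theta_\mu\phi+w_\mu\phi+\beta_\mu,\qquad \beta_\mu=-\frac{\theta_\mu}6\Big(2\phi''-\frac{\phi'^2}{\phi}\Big).$$
Let $\|\cdot\|_t$ be the $L^2$ norm on the hyperplane $\theta\cdot y=t$. For $0\le j\le3$ we then have
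$$\|\partial_\mu^j\phi\|_t=O(\varepsilon_\mu^j),\qquad \|\partial_\mu^j(w_\mu\phi)\|_t=O(\theta_\mu\varepsilon_\mu^{j+1}),\qquad \|\partial_\mu^j\beta_\mu\|_t=O(\theta_\mu\varepsilon_\mu^{j+2}).\tag{C5}$$

### C.3. The two sides of (C1)

Choose a smooth cutoff $\chi(t)$ with derivatives bounded independently of $L$. It is to vanish outside $[1,L-1]$, to equal $1$ on $[2,L-2]$, and to be monotone on the two remaining intervals. We apply (C1) to $\chi\phi$ and $\chi\psi_\mu$.

*The left side.* In (C2), the second-order term coming from $\theta_\mu\phi$ equals $-\phi\beta_\mu$. So it cancels the term $\phi\beta_\mu$ in $\phi\psi_\mu$. We estimate the other second-order terms and the remainder by (C5) and the Cauchy–Schwarz inequality. For $3\le t\le L-3$ this gives
$$\int_{\theta\cdot y=t}\big|W_\mu(\chi\phi,\chi\psi_\mu)-\chi^2\phi^2v_\mu\big|=O(\theta_\mu\varepsilon_\mu^3).$$
For the other $t\in[0,L]$ the same integral is $O(1)$, and outside $[0,L]$ it vanishes. By (C3) and $|\partial_\mu f|\le2$, the left side of (C1) equals
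$$\int\chi^2\phi^2\,v\cdot\nabla f+O(1)=-\int f\,\phi^2\,\partial_t(\chi^2)+O(1)=f(x)-f(0)+O(1).$$
The last step holds because $-\phi^2\partial_t(\chi^2)$ is a difference of two probability densities. They have bounded second moments about $x$ and about $0$ respectively, and $f$ is Lipschitz.

*The right side.* By (C5), on each hyperplane
$$\|\phi\|_t^2+\sum_\mu\|\psi_\mu\|_t^2=2+\tfrac14\dot\tau^2\operatorname{Tr}(G^2\Omega^{-1})+2\sum_\mu\theta_\mu\int_{\theta\cdot y=t}\phi\beta_\mu+O\Big(\sum_\mu\theta_\mu\varepsilon_\mu^3\Big).$$
An integration by parts over $\mathbb R^d$ gives
$$2\theta_\mu\int\chi^2\phi\beta_\mu=\theta_\mu^2\int\chi^2(\partial_\mu\phi)^2+O(1).$$
Now
$$\partial_\mu\log\phi=-\tfrac12\,\xi\cdot\Omega^{-1/2}Pe_\mu+\theta_\mu\partial_t\log\phi.$$
The second term is even in $\xi$ and has coefficients $O((1+\tau)^{-1})$. The cross term therefore integrates to zero. Using $P\Theta^2P=G^2$, we obtain
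$$\sum_\mu\theta_\mu^2\|\partial_\mu\phi\|_t^2=\tfrac14\operatorname{Tr}(G^2\Omega^{-1})+O((1+\tau)^{-2}).$$

All the error terms have bounded integrals over $[0,L]$. Also $G^2\Omega^{-1}\le G/(1+\tau)$. So (C1) becomes
$$f(x)-f(0)\le L+\frac14\operatorname{Tr}G\int_0^L\frac{dt}{1+\tau}+O(1).$$
Since $1/\tau=1/t+1/(L-t)$, the integral is at most $2+2\log L$. Hence
$$f(x)-f(0)\le L+c\log L+O(1).$$
This completes the proof of Theorem 1. ∎

## Appendix D. The stationary states

We prove Theorem 4 in the notation of Appendix B, with $\kappa$ fixed. The idea is to derive the integration-by-parts identity that characterizes a Gaussian, as in Stein's method [17]. Let $\varrho$ be a stationary state, extended by zero outside $\Lambda$, and write $\langle E\rangle=\operatorname{Tr}(\varrho E)$.

By (3) and Theorem 1,
$$\langle1-M_F\rangle=\operatorname{dist}(0,x)-F(x)+F(0)=O(1).$$
Since $2(1-M_F)=(1-M_F^2)+(1-M_F)^2$, inequality (B6) shows that
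$$\langle X_\mu^*X_\mu\rangle,\quad\langle S_\mu b_\mu^2S_\mu\rangle,\quad\langle\sigma^{1/2}\omega^2\rangle,\quad\langle\sigma^{3/2}\rangle,\quad\langle(1-M_F)^2\rangle\tag{D1}$$
are all $O(1)$. Then $\langle\sigma\omega\rangle=O(1)$ as well. We write $E\simeq E'$ when $E-E'=O(\sigma^{3/2}+\sigma\omega)$. In that case $\langle E\rangle=\langle E'\rangle+O(1)$.

*The total mass.* Take $g=\log r_0-\log r_1$. By (B1), $\nabla g=\sigma\theta+O(\sigma\omega)$, and $\nabla^2g=O(\sigma^2)$. Also $M_F=\sum_\mu\theta_\mu\gamma_\mu C_\mu+O(\omega)$. Hence $M_g\simeq\sigma M_F$. By (D1),
$$|\langle\sigma(1-M_F)\rangle|^2\le\langle\sigma^2\rangle\langle(1-M_F)^2\rangle=O(1).$$
The conservation law (3) now gives
$$\langle\sigma\rangle=g(x)-g(0)+O(1)=2\log L+O(1).\tag{D2}$$

*The Gaussian identity.* Put $\zeta=\sigma^{1/2}Pz$. Let $q(\zeta)$ be $\cos(k\cdot\zeta)$ or $\sin(k\cdot\zeta)$ with $|k|\le k_0$, and put $h=\sigma^{1/2}q(\zeta)$. From now on constants may depend on $k_0$.

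By (B1), $\nabla\zeta=\sigma^{1/2}P+O(\sigma^{1/2}\omega)$ and $\nabla^2\zeta=O(\sigma^{3/2})$. Writing $\nabla q$ for the gradient in $\zeta$, we get
$$\nabla h\simeq\sigma P\,\nabla q,\qquad \nabla^2h=O(\sigma^{3/2}),\qquad 2hb\simeq\sigma qB\zeta.$$
Recall that $X_\mu=K_\mu-ib_\mu C_\mu+O(\sigma)$. The identities (B5), together with $\Theta P=BG$, give
$$\begin{aligned}2\operatorname{Re}(-iC_\mu hX_\mu)&\simeq\theta_\mu\partial_\mu h-2hb_\mu+2S_\mu hb_\mu S_\mu\\&\simeq\sigma\big[B(G\nabla q-\zeta q)\big]_\mu+2S_\mu hb_\mu S_\mu.\end{aligned}$$
By the Cauchy–Schwarz inequality,
$$|\langle C_\mu hX_\mu\rangle|^2\le\langle C_\mu h^2C_\mu\rangle\langle X_\mu^*X_\mu\rangle,\qquad |\langle S_\mu hb_\mu S_\mu\rangle|^2\le\langle S_\mu h^2S_\mu\rangle\langle S_\mu b_\mu^2S_\mu\rangle.$$
Both right sides are $O(\log L)$, by (D1), (D2) and $h^2\le\sigma$. Since $B$ is orthogonal, it follows that
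$$\big\langle\sigma\,(G\nabla q-\zeta q)\big\rangle=O(\sqrt{\log L}).$$

For $\Phi(k)=\langle\sigma e^{ik\cdot\zeta}\rangle$, this says
$$\nabla\Phi(k)+Gk\,\Phi(k)=O(\sqrt{\log L}).$$
Integrate the derivative of $e^{\lambda^2k\cdot Gk/2}\,\Phi(\lambda k)$ over $0\le\lambda\le1$, and use (D2) for $\Phi(0)$. The result is
$$\Phi(k)=2\log L\;e^{-\frac12k\cdot Gk}+O(\sqrt{\log L}).$$

Finally, $\sigma-s=O(\sigma^2)$ and $(\sigma^{1/2}-s^{1/2})Pz=O(\sigma^{1/2}\omega)$. Hence $\sigma e^{ik\cdot\zeta}\simeq s\,e^{i\sqrt s\,k\cdot Pz}$, and Theorem 4 follows. ∎
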